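\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\sK}{\mathsf{K}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\II}{\mathfrak{I}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

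\title{A short proof of the noodle soup decoupling inequality for random interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\footnotesize
De Bernardini, Gallesco and Popov proved that, on two distant translates of a finite subset of $\Z^d$, $d\geq 3$, random interlacements are close in total variation to a Poisson family of independent excursions, the \emph{noodle soup}. We give a short proof of their theorem, based on one path reversal and on Bessel's inequality. It needs neither soft local times nor the construction of a coupling. The same estimates also give a covariance bound that is uniform in the level and has the order known for the Gaussian free field.
\end{abstract}

\section{Introduction and results}\label{intro}

Fix $d\geq 3$, a level $u>0$, a finite set $\sK_1\subset\Z^d$ containing the origin, and a translate $\sK_2=\sK_1+\hat x$. Distances and diameters are Euclidean. Put
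\[
R=\frac{\|\hat x\|-1}{2},\qquad \BB^1_R=\{x\in\Z^d:\|x\|<R\},\qquad \BB^2_R=\BB^1_R+\hat x,
\]
and write $\sK=\sK_1\cup\sK_2$ and $\sV_R=\BB^1_R\cup\BB^2_R$. As in~\cite{BGP19}, it is assumed throughout that $\sK_1\subset\BB^1_R$.

We compare two random subsets of $\sK$. The first is the trace $\I^u_{\sK}$ of the random interlacements (RI) at level $u$. It is drawn by the excursions that the trajectories make from $\sK$ to the complement of $\sV_R$; let $\lambda$ be the mean number of these excursions. The second is the trace $\M^u_{\sK}$ of the \emph{noodle soup} (NS). This process consists of a Poisson($\lambda$) number of independent simple random walks, each started from the harmonic measure of $\sK$ and stopped on leaving~$\sV_R$.

With $\dtv(X,Y)=\sup_A|\IP[X\in A]-\IP[Y\in A]|$, the main theorem of de Bernardini, Gallesco and Popov~\cite{BGP19} and its corollary read as follows.

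\begin{thm}\label{main}
For some $C_1,C_2>0$ depending only on $d$, the condition $\dist(\sK_1,\sK_2)\geq C_1\diam(\sK_1)$ implies
\[
\dtv(\I^u_{\sK},\M^u_{\sK})\leq C_2\sqrt u\,\frac{\capa(\sK_1)^{3/2}}{\dist(\sK_1,\sK_2)^{d-2}}.
\]
\end{thm}

\begin{cor}\label{coro}
Under the same condition, all functions $f_i:\{0,1\}^{\sK_i}\to[0,1]$, $i=1,2$, satisfy
\begin{equation}\label{cov32}
\big|\Cov\big(f_1(\I^u_{\sK_1}),f_2(\I^u_{\sK_2})\big)\big|\leq 3C_2\sqrt u\,\frac{\capa(\sK_1)^{3/2}}{\dist(\sK_1,\sK_2)^{d-2}}.
\end{equation}
\end{cor}

Our purpose is to give a short proof of Theorem~\ref{main}. The estimates in that proof also yield the next result, which is not needed for Theorem~\ref{main}.

\begin{thm}\label{sharp}
In the setting of Corollary~\ref{coro}, with $C_3$ depending only on~$d$,
\begin{equation}\label{cov1}
\big|\Cov\big(f_1(\I^u_{\sK_1}),f_2(\I^u_{\sK_2})\big)\big|\leq C_3\,\frac{\capa(\sK_1)}{\dist(\sK_1,\sK_2)^{d-2}}.
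\end{equation}
\end{thm}

Sznitman's original estimate \cite[(2.15)]{Szn10} bounds this covariance by a constant times $u\capa(\sK_1)^2/\dist(\sK_1,\sK_2)^{d-2}$. For balls of radius $\ell$ and fixed $u$, his bound is small when $\|\hat x\|\gg\ell^2$, while \eqref{cov32} is small when $\|\hat x\|\gg\ell^{3/2}$ and \eqref{cov1} when $\|\hat x\|\gg\ell$. Much smaller errors are available for monotone functions if the level may be changed slightly~\cite{AP18,PT15}. The right-hand side of \eqref{cov1} is the exact order of correlations for the Gaussian free field \cite[Proposition~1.1]{PR15}, and the same order was conjectured for RI in~\cite{BGP19}. Theorem~\ref{sharp} gives the upper bound in that conjecture for well-separated translates. We do not address the lower bound.

The proof of Theorem~\ref{main} in~\cite{BGP19} builds both processes by soft local times~\cite{PT15}. It couples their numbers of excursions, resamples part of the underlying point process, and controls the resampling by third moment estimates and a result of~\cite{BGP18}. We keep the first idea of that proof: the RI excursions contain a noodle soup of almost full intensity, formed by trajectories that do not return to $\sK$. The rest is replaced by one observation. Adding one noodle to a soup of intensity $a$ changes the mean of a $[0,1]$-valued function by at most $1/(2\sqrt a)$, \emph{on average and in absolute value}. Since absolute values are taken, the remaining excursions can be added one at a time, and only an upper bound on their joint law is needed. Their dependence and their number require no separate treatment.

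The one-noodle estimate itself is classical. It follows from Mecke's formula~\cite{Mec67}, and it is the first-order part of the Fock space identity in \cite[Theorem~1.1]{LP11}. Related smoothness inequalities are used in Poisson approximation; see Roos~\cite{Roo17}. The path reversal in Lemma~\ref{hit} is also a standard device. We prove both estimates in full.

Section~\ref{notations} collects the standard facts that we use, and Section~\ref{constr} puts RI and NS into a common form. The random walk estimate and the Poisson estimate are in Section~\ref{toolbox}. Theorem~\ref{main} is deduced in Section~\ref{proofmain}, and the two covariance bounds in Section~\ref{proofcov}.

\section{Notations and definitions}\label{notations}

All constants $c_i$ and $\gamma_i$ are positive and depend only on $d$. We abbreviate
\[
L=\dist(\sK_1,\sK_2),\qquad r=\diam(\sK_1)\vee1,\qquad \theta=u\capa(\sK).
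\]
Under $P_x$, the process $(X_n)_{n\geq0}$ is a simple random walk from $x$. Its Green function is $G(x,y)=\sum_{n\geq0}P_x[X_n=y]=G(y,x)$, and $\tau_B=\inf\{n\geq1:X_n\in B\}$. For a finite set $B$ and $x\in B$, let
\[
e_B(x)=P_x[\tau_B=\infty],\qquad \capa(B)=\sum_{y\in B}e_B(y),\qquad \bar e_B(x)=\frac{e_B(x)}{\capa(B)}.
\]
The probability measure $\bar e_B$ is the harmonic measure of $B$. We use three textbook facts (see \cite[Chapters 4 and 6]{LL10}):
\begin{gather}
G(x,y)\leq c_0\|x-y\|^{2-d}\quad\text{for }x\neq y,\label{green}\\
P_x[X_n\in\sK\text{ for some }n\geq0]=\sum_{v\in\sK}G(x,v)e_{\sK}(v),\label{lastexit}\\
\capa(\sK)\leq2\capa(\sK_1)\leq c_0r^{d-2}.\label{cap}
\end{gather}
The second is the last-exit decomposition. The third holds because capacity is subadditive and monotone, and a ball of radius $r$ has capacity of order $r^{d-2}$.

About RI we need only its local description~\cite{Szn10}. The trajectories that meet $\sK$, followed from their first visit to $\sK$, form a Poisson($\theta$) number of independent simple random walks with initial law $\bar e_{\sK}$.

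\section{Construction of the RI and NS processes}\label{constr}

An \emph{excursion} is a finite nearest neighbour path that starts in $\sK$ and whose last site is its only site outside $\sV_R$. Let $\Sigma$ be the countable set of excursions. A walk started in $\sK$ makes its first excursion until it leaves $\sV_R$, begins the second at its next visit to $\sK$, and so on. By transience it makes finitely many excursions, and they contain all its visits to $\sK$. Let $\mu$ be the law of the first excursion under $P_{\bar e_{\sK}}$, and let $\mu^n$ be the product measure on $\Sigma^n$.

Call an element $w=(z_1,\dots,z_n)$ of $\W=\bigcup_{n\geq1}\Sigma^n$ a \emph{word}, and write $|w|=n$ and $[w]=\delta_{z_1}+\dots+\delta_{z_n}$. We identify $\Sigma$ with the words of length one. For a finite measure $\rho$ on $\W$, define the random point measure
\begin{equation}\label{Xi}
\Xi_\rho=[W_1]+\dots+[W_N]
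\end{equation}
on $\Sigma$, where $N$ is Poisson with mean $\rho(\W)$, each $W_j$ has law $\rho/\rho(\W)$, and all these variables are independent (set $\Xi_0=0$). By superposition of Poisson processes, $\Xi_{\rho+\rho'}$ has the law of the sum of independent copies of $\Xi_\rho$ and $\Xi_{\rho'}$.

Now let
\[
\nu(w)=\theta\,P_{\bar e_{\sK}}[\text{the sequence of all excursions of the walk is }w].
\]
The excursions of RI and of NS are then, respectively,
\[
\II^u=\Xi_\nu\qquad\text{and}\qquad\MM^u=\Xi_{\lambda\mu},\qquad\text{where }\lambda=\sum_{w\in\W}|w|\,\nu(w).
\]
The traces $\I^u_{\sK}$ and $\M^u_{\sK}$ are the same function of $\II^u$ and of $\MM^u$, so it suffices to bound $\dtv(\II^u,\MM^u)$. Each excursion begins with a visit to $\sK$, and thus \eqref{lastexit} gives
\begin{equation}\label{lambda}
\lambda\leq u\sum_{x,v\in\sK}e_{\sK}(x)G(x,v)=u|\sK|.
\end{equation}

\section{Toolbox}\label{toolbox}

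The first lemma says that the entrance law of a returning walk is dominated by a small multiple of the harmonic measure.

\begin{lem}\label{hit}
There are $c_1,c_2$ such that, if $L\geq c_1r$, then $\eps:=c_2\capa(\sK)L^{2-d}$ is at most $1/2$ and
\[
P_y[\tau_{\sK}<\infty,\ X_{\tau_{\sK}}=x]\leq\eps\,\bar e_{\sK}(x)\qquad\text{for all }y\notin\sV_R,\ x\in\sK.
\]
\end{lem}

\begin{proof}
Let $\sS$ be the set of sites at distance at least $L/8$ from both $\sK$ and $\sV_R^c$. We have $R\geq(L-1)/2$, so for $c_1\geq10$ we get $\dist(\sK,\sV_R^c)\geq R-r\geq L/4+1$. Hence every path from $\sK$ to $\sV_R^c$ meets $\sS$, namely at its first site at distance at least $L/8$ from $\sK$. By \eqref{green},
\[
G(s,v)\leq g:=\gamma_1L^{2-d}\qquad\text{for }s\in\sS,\ v\in\sK\cup\sV_R^c.
\]
Take $c_2=2\gamma_1$, so that $\eps=2g\capa(\sK)$. By \eqref{cap}, $\eps\leq1/2$ when $c_1$ is large enough.

By \eqref{lastexit}, a walk from $\sS$ hits $\sK$ with probability at most $g\capa(\sK)\leq1/2$. Therefore $e_{\sK}(x)\geq\frac12P_x[\tau_{\sS}<\tau_{\sK}]$. Reversing the path from $y$ to $x$, and then applying the strong Markov property at $\tau_{\sS}$, we get
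\begin{align*}
P_y[\tau_{\sK}<\infty,\ X_{\tau_{\sK}}=x]&=\sum_{n\geq1}P_x[X_n=y,\ \tau_{\sK}>n]\\
&\leq P_x[\tau_{\sS}<\tau_{\sK}]\max_{s\in\sS}G(s,y)\leq2g\,e_{\sK}(x)=\eps\,\bar e_{\sK}(x).\qedhere
\end{align*}
\end{proof}

The other two statements hold for any probability measure $\mu$ on a countable set $\Sigma$. Fix $a>0$ and let $\Pi=\Xi_{a\mu}$. Its multiplicities $\Pi(z)$, $z\in\Sigma$, are independent Poisson variables with means $a\mu(z)$.

\begin{lem}\label{bessel}
Let $f$ be a $[0,1]$-valued function of finite point measures on $\Sigma$, and let $F(\xi)=\IE f(\Pi+\xi)$. For every finite point measure $\xi$ and every $n\geq1$,
\[
\sum_{w\in\Sigma^n}\mu^n(w)\big(F(\xi+[w])-F(\xi)\big)^2\leq\frac{n^2}{4a}.
\]
\end{lem}

\begin{proof}
Consider those $z$ for which $m_z:=a\mu(z)$ is positive. The identity $k\,\IP[\Pi(z)=k]=m_z\IP[\Pi(z)=k-1]$ gives $\IE[\Pi(z)f(\Pi+\xi)]=m_zF(\xi+\delta_z)$. So the centered orthonormal variables $Y_z=(\Pi(z)-m_z)/\sqrt{m_z}$ satisfy
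\[
\IE[Y_z\,f(\Pi+\xi)]=\sqrt{m_z}\,\big(F(\xi+\delta_z)-F(\xi)\big).
\]
By Bessel's inequality, the squares of these numbers add up to at most $\Var f(\Pi+\xi)\leq1/4$. This is the case $n=1$.

For $w=(z_1,\dots,z_n)$, put $\xi_i=\xi+\delta_{z_1}+\dots+\delta_{z_i}$, with $\xi_0=\xi$. Then
\[
F(\xi+[w])-F(\xi)=\sum_{i=1}^n\big(F(\xi_{i-1}+\delta_{z_i})-F(\xi_{i-1})\big).
\]
Summing over $z_i$ first and using the case $n=1$ at $\xi_{i-1}$, we see that the $i$-th term has norm at most $1/(2\sqrt a)$ in $L^2(\mu^n)$. The triangle inequality finishes the proof.
\end{proof}

\begin{prop}\label{absorb}
Let $\rho$ be a finite measure on $\W$ such that $\rho\leq b_n\mu^n$ on $\Sigma^n$ for each $n\geq1$. Then
\[
\dtv(\Xi_{a\mu+\rho},\Xi_{a\mu})\leq M:=\frac1{2\sqrt a}\sum_{n\geq1}nb_n.
\]
\end{prop}

\begin{proof}
Assume $\rho\neq0$, and take $f$ and $F$ as above. By Lemma~\ref{bessel} and the Cauchy--Schwarz inequality,
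\[
\sum_{w\in\W}\rho(w)\,\big|F(\xi+[w])-F(\xi)\big|\leq M\qquad\text{for every }\xi.
\]
Thus, in the notation of \eqref{Xi}, $\IE F([W_1]+\dots+[W_k])$ changes by at most $M/\rho(\W)$ when $k$ increases by one. Since $N$ is independent of the $W_j$,
\[
|\IE f(\Xi_{a\mu+\rho})-\IE f(\Xi_{a\mu})|=|\IE F(\Xi_\rho)-F(0)|\leq\IE[N]\,\frac{M}{\rho(\W)}=M.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Take $C_1=c_1$, and suppose first that $L\geq c_1r$. At the end of an excursion the walk is outside $\sV_R$. By Lemma~\ref{hit}, whatever its past, it then makes a next excursion equal to $z$ with probability at most $\eps\mu(z)$. In particular, it makes no further excursion with probability at least $1-\eps$. Hence
\[
\nu\leq\theta\eps^{n-1}\mu^n\ \text{ on }\Sigma^n,\qquad\nu\geq(1-\eps)\theta\mu\ \text{ on }\Sigma.
\]
Put $a=(1-\eps)\theta\geq\theta/2$ and $\rho=\nu-a\mu\geq0$. On $\Sigma$ we have $\rho\leq\eps\theta\mu$, and for $n\geq2$ we have $\eps^{n-1}\leq2^{2-n}\eps$. So, for every $n\geq1$,
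\begin{equation}\label{rho}
\rho\leq2^{2-n}\eps\theta\,\mu^n\quad\text{on }\Sigma^n.
\end{equation}
As $\sum_{n\geq1}n2^{2-n}=8$, it follows that $\lambda-a=\sum_w|w|\,\rho(w)$ lies in $[0,8\eps\theta]$.

Now $\II^u=\Xi_{a\mu+\rho}$ and $\MM^u=\Xi_{a\mu+(\lambda-a)\mu}$. Proposition~\ref{absorb} shows that each of them is within distance $4\eps\theta/\sqrt a$ of $\Xi_{a\mu}$. Therefore
\[
\dtv(\II^u,\MM^u)\leq\frac{8\eps\theta}{\sqrt a}\leq12\,\eps\sqrt\theta=12c_2\sqrt u\,\frac{\capa(\sK)^{3/2}}{L^{d-2}},
\]
and $\capa(\sK)\leq2\capa(\sK_1)$ gives the required bound.

The only other case allowed by the hypothesis is $\sK_1=\{0\}$ with $L<c_1$. Here $\capa(\sK_1)^{3/2}L^{2-d}$ is bounded below by a constant. By \eqref{lambda}, each of $\II^u$ and $\MM^u$ is nonzero with probability at most $\lambda\leq2u$. So their distance is at most $1\wedge2u\leq\sqrt{2u}$, which suffices. \qed

\section{Proofs of Corollary \ref{coro} and Theorem \ref{sharp}}\label{proofcov}

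Regard $f_i$ as a function of a point measure on $\Sigma$, through the trace that its excursions leave on $\sK_i$. Since $\dist(\BB^1_R,\BB^2_R)>1$, no excursion visits both $\sK_1$ and $\sK_2$. Thus $f_1$ and $f_2$ depend on the multiplicities of disjoint sets of excursions.

\begin{proof}[Proof of Corollary \ref{coro}]
The variables $f_1(\MM^u)$ and $f_2(\MM^u)$ are independent. Replacing $\MM^u$ by $\II^u$ changes each of $\IE[f_1f_2]$, $\IE f_1$ and $\IE f_2$ by at most $\dtv(\I^u_{\sK},\M^u_{\sK})$. So the covariance is at most three times this distance in absolute value, and Theorem~\ref{main} applies.
\end{proof}

For Theorem~\ref{sharp} we use one more published result, the Poincar\'e inequality for Poisson processes (\cite{Wu00}; see also \cite[Theorem~1.2]{LP11}). If $\eta$ is a Poisson process with finite intensity $\rho$ on a countable set and $H$ is bounded, then
\begin{equation}\label{poincare}
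\Var H(\eta)\leq\sum_w\rho(w)\,\IE\big[(H(\eta+\delta_w)-H(\eta))^2\big].
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
If $\sK_1=\{0\}$ and $L<c_1$, the bound is trivial for large $C_3$. Otherwise take $a$ and $\rho$ from Section~\ref{proofmain}, and write $\II^u=\Pi+\Xi_\rho$ with $\Pi=\Xi_{a\mu}$ independent of $\Xi_\rho$. Let $F_i(\xi)=\IE f_i(\Pi+\xi)$. Given $\Xi_\rho$, the variables $f_1(\II^u)$ and $f_2(\II^u)$ are independent, so
\[
\Cov\big(f_1(\II^u),f_2(\II^u)\big)=\Cov\big(F_1(\Xi_\rho),F_2(\Xi_\rho)\big).
\]
Apply \eqref{poincare} to the Poisson process of words $\sum_{j\leq N}\delta_{W_j}$ from \eqref{Xi}. By \eqref{rho} and Lemma~\ref{bessel},
\begin{align*}
\Var F_i(\Xi_\rho)&\leq\IE\sum_{w\in\W}\rho(w)\big(F_i(\Xi_\rho+[w])-F_i(\Xi_\rho)\big)^2\\
&\leq\sum_{n\geq1}2^{2-n}\eps\theta\,\frac{n^2}{4a}=\frac{6\eps\theta}{a}\leq12\eps.
\end{align*}
By the Cauchy--Schwarz inequality, the covariance is at most $12\eps\leq24c_2\capa(\sK_1)L^{2-d}$ in absolute value.
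\end{proof}

\end{document}
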